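\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\m}{\mathfrak m}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Ramification in nilpotent class $<p$]
{Ramification in extensions of period $p^M$ and nilpotent class $<p$
via class field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a $p$-adic field which contains the $p^M$-th roots of unity.
Abrashkin computed the largest upper ramification break of the maximal
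extension of $K$ whose Galois group has period $p^M$ and nilpotent class
$s<p$. We give a short proof of his formula which stays in characteristic
$0$. It uses local class field theory, the Magnus expansion of a free group
and a sharp form of the Ax--Sen--Tate lemma, which we also prove. For the
upper bound, $K$ needs to contain only the $p$-th roots of unity.
\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $p$ is an odd prime, $M$ is a positive integer and $q=p^M$.

Let $K$ be a finite extension of $\Q_p$ with ramification index $e_K$, and
let $\Gamma=\Gal(\bar K/K)$. For $1\le s<p$ let $K[s,M]$ be the fixed field
of $\Gamma^qC_{s+1}(\Gamma)$, where $C_k$ denotes the $k$-th term of the
closed lower central series. It is a finite Galois extension of $K$. Let
$\Gamma^{(v)}$ be the ramification subgroups in upper numbering
\cite[Ch.~IV]{Se1}. For a finite Galois extension $F/K$, let $v(F/K)$ be
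the least $b\ge0$ such that $\Gamma^{(v)}$ fixes $F$ for all $v>b$. The
numbers $v(K[s,M]/K)$ compare the ramification filtration of $\Gamma$ with
a filtration which depends only on its group structure.

For $s=1$ these numbers are given by class field theory. The second central
step in period $p$ was studied, under restrictions on $K$, by Zink
\cite{Zi}. Abrashkin determined $v(K[s,M]/K)$ for all $s<p$ when $K$
contains a primitive $p^M$-th root of unity $\zeta_M$, first for $M=1$ in
\cite{Ab2} and then in general in \cite{Ab3}. He passes to characteristic
$p$ by the field-of-norms functor and describes $\Gal(K[s,M]/K)$ by
nilpotent Artin--Schreier theory. He then uses the explicit generators of
the ramification ideals found in \cite{Ab1}. A more geometric construction
of these generators is given in \cite{Ab4}; for another approach to
unitriangular extensions in characteristic $p$, see Imai \cite{Im}.

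In this paper we prove the formula without any of these tools. We do not
recover the Lie algebra description of $\Gal(K[s,M]/K)$ from \cite{Ab3};
the formula turns out not to need it.

The main part is the upper bound, proved in Section \ref{S3}. After an
unramified extension of $K$, the projection to $\Gal(K[s,M]/K)$ lifts to a
truncated Magnus algebra over $\Z/p^{M+1}$. The coefficient of a word $w$
is a character of an open subgroup of $\Gamma$. Class field theory attaches
to it an element $c_w\in\bar K$ whose valuation measures its ramification.
The extra power of $p$ determines $c_w$ accurately enough to show that
$\Gamma$ moves $c_w$ only by terms coming from shorter words. By the
Ax--Sen--Tate lemma of Section \ref{S2}, the element $c_w$ is then close
to $K$. This accounts for the step $e_K/(p-1)$ in the formula, and also for
the correction $1/p$. Finally, $c_w$ cannot be close to a large element of
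$K$, as one sees by adding one letter to $w$. The lower bound, in Section
\ref{S4}, comes from a single metabelian extension. Together they give
Abrashkin's result, cf.\ Theorem \ref{main}:
\medskip

$\bullet$\ {\it If $\zeta_M\in K$ and $1\le s<p$, then $\Gamma^{(v)}$ fixes
$K[s,M]$ exactly when}
$$v>e_K\left(M+\frac{s}{p-1}\right)-\frac{1-\delta_{1s}}{p}.$$

Several of our ingredients are borrowed. The sharp constant in the
Ax--Sen--Tate lemma is due to Le Borgne \cite{LB}, after Sen
\cite[Theorem 3]{Sen1}. Section \ref{S2} follows Le Borgne's proof, which
uses Tate's trace argument \cite{Ta}, and draws two further consequences
from it. Describing a character of deep units by a field element is a
standard device in the theory of local constants, cf.\ \cite{DH}. The
family $(c_w)$ is modelled on Sen's operator \cite{Sen2}, although Sen
theory is not used. The lower bound compares the Galois module structure of
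a multiplicative group with its unit filtration, as Sharifi \cite{Sh} does
for cyclotomic fields. The tower of $p$-power roots of a uniformiser is
also central to \cite{Ab3}.

\begin{remark}
It is asked in \cite{Ab3} whether the assumption $\zeta_M\in K$ can be
dropped. For the upper bound we need only $\zeta_1\in K$, cf.\ Theorem
\ref{upper}. Arbitrary $K$ are discussed at the end of Section \ref{S4}.
\end{remark}

{\bf Notation.} Unless stated otherwise, $K$ contains a primitive $p$-th
root of unity $\zeta_1$. We write $e=e_K$ and $e_0=e/(p-1)$, so $e_0$ is a
positive integer, and we put
$$v_1=Me+e_0,\qquad v_k=Me+ke_0-1/p\quad(k\ge2).$$
The valuation $\nu$ of $\bar K$ is normalised by $\nu(K^*)=\Z$. For a
finite extension $F$ of $K$, the symbols $O_F$, $\m_F$, $U_F^i=1+\m_F^i$
and $\Gamma_F=\Gal(\bar K/F)$ have their usual meaning, and $\delta_{1s}$
is the Kronecker symbol. Homomorphisms of Galois groups are continuous.

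\section{Preliminaries}\label{S1}

\subsection{The different and the Herbrand function}

Let $F/K$ be a finite Galois extension with group $G$, ramification index
$n$ and different $\mathfrak D_{F/K}$. Put
$$d_F=\nu(\mathfrak D_{F/K})-1+1/n\ \in\ \nu(F^*).$$
By \cite[Ch.~IV, Prop.~4]{Se1} we have $nd_F=\sum_{i\ge1}(|G_i|-1)$. Hence
the Herbrand function $\varphi_{F/K}(x)=\frac1n\int_0^x|G_t|\,dt$ equals
$x/n+d_F$ from the last lower break on. For its inverse $\psi_{F/K}$ and
for $b\ge v(F/K)$, this gives
\begin{equation}\label{herbrand}
b-d_F=\frac{\psi_{F/K}(b)}{n}=\int_0^b\frac{dt}{|G^{(t)}|}.
\end{equation}
In particular, $d_F<b$ whenever $b>0$ and $b\ge v(F/K)$. Recall also that
$\Gamma^{(v)}\cap\Gamma_F=\Gamma_F^{(\psi_{F/K}(v))}$. By the definition of
the different, for $y\in F$,
\begin{equation}\label{trace}
\Tr_{F/K}(yO_F)\subset\m_K\iff\nu(y)>-d_F.
\end{equation}

\subsection{Class field theory, \cite[Ch.~XI--XV]{Se1}}

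Let $\theta_F:F^*\to\Gamma_F^{\rm ab}$ be the reciprocity map. It is
Galois equivariant and turns norms into the maps induced by inclusions of
Galois groups. For $t>0$ it maps $U_F^{\lceil t\rceil}$ onto the image of
$\Gamma_F^{(t)}$.

\begin{Lem}\label{abelian}
If $F/K$ is abelian and $q$ kills $G=\Gal(F/K)$, then $v(F/K)\le v_1$ and
$d_F\le v_1-1/p$.
\end{Lem}

\begin{proof}
For $i>e_0$ we have $(U_K^i)^p=U_K^{i+e}$. So
$U_K^{v_1+1}\subset K^{*q}$, which is the first claim. The $p$-th power map
$U_K^{e_0}/U_K^{e_0+1}\to U_K^{pe_0}/U_K^{pe_0+1}$ is given by an additive
polynomial of degree $p$ on the finite residue field, so its cokernel has
order at most $p$. Therefore $(U_K^{e_0})^q$ has index at most $p$ in
$(U_K^{pe_0})^{q/p}=U_K^{v_1}$. Thus $|G^{(t)}|\le p$ for
$v_1-1<t\le v_1$, and we apply \eqref{herbrand} with $b=v_1$.
\end{proof}

\subsection{The Magnus expansion}\label{S1.3}

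Let $\Phi$ be the free group on $x_0,\dots,x_r$. The Magnus expansion is
the homomorphism $\mu:x_i\mapsto1+X_i$ from $\Phi$ to the units of the ring
of power series over $\Z$ in non-commuting variables $X_0,\dots,X_r$. We
use the theorem of Magnus and Witt \cite[Ch.~II, \S\S3, 5]{Bo} in the
following form. If $x\in C_k(\Phi)$, then $\mu(x)-1$ has no terms of degree
$<k$, and taking the part of degree $k$ identifies
$C_k(\Phi)/C_{k+1}(\Phi)$ with a direct summand of the $\Z$-module of
homogeneous polynomials of degree $k$. Note also that
\begin{equation}\label{binom}
q\mid\tbinom mj\quad\text{if } q\mid m\text{ and }0<j<p.
\end{equation}
The next lemma is a well-known fact about dimension subgroups.

\begin{Lem}\label{magnus}
Let $s<p$. If $\mu(x)\equiv1\bmod(q,\deg>s)$, then
$x\in\Phi^qC_{s+1}(\Phi)$.
\end{Lem}

\begin{proof}
The elements satisfying the congruence form a subgroup $N$, and
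$\Phi^q\subset N$ by \eqref{binom}. If $x\in N\cap C_k(\Phi)$ and $k\le s$,
then the part of degree $k$ of $\mu(x)$ is divisible by $q$. So $x=y^qx'$
with $y\in C_k(\Phi)$ and $x'\in C_{k+1}(\Phi)$, and necessarily $x'\in N$.
Apply this for $k=1,\dots,s$ in turn.
\end{proof}

\section{The fields $K_n$ and almost invariant elements}\label{S2}

\subsection{The fields $K_n$ and the character $\eta$}

Fix a uniformiser $\pi_0$ of $K$ and elements $\pi_n\in\bar K$ with
$\pi_n^p=\pi_{n-1}$. Put $K_n=K(\pi_n)$ and define $\eta:\Gamma\to\Z/p$ by
$g\pi_1=\zeta_1^{\eta(g)}\pi_1$.

If $K$ contains the $p^n$-th roots of unity, $n\ge1$, then $K_n/K$ is
cyclic. Its different is $(p^n\pi_n^{p^n-1})$, and its last lower break is
$p^n\nu(\zeta_1-1)=p^ne_0$. So in this case
\begin{equation}\label{kummer}
d_{K_n}=ne,\qquad v(K_n/K)=ne+e_0.
\end{equation}

\begin{Lem}\label{tate}
Let $y\in\bar K$ and $A\in\mathbb R$ satisfy $\nu(gy-y)\ge A$ for all
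$g\in\Ker\eta$. For every $\varepsilon>0$ there are $n\ge1$ and
$y'\in K_n$ with $\nu(y-y')\ge A-\varepsilon$.
\end{Lem}

\begin{proof}
Take a finite Galois extension $F/K$ containing $y$, and put
$b_n=v(FK_n/K_n)/p^n$. The extension $K_{n+1}/K_n$ is cyclic of degree $p$
with break $p^{n+1}e_0$, so
$\psi_{K_{n+1}/K_n}(x)=\max(x,\,px-p^{n+1}e)$. Hence
$b_{n+1}\le\max(b_n/p,\,b_n-e)$, and $b_n\to0$. Choose $n\ge1$ with
$b_n\le\varepsilon$. By \eqref{herbrand} and \eqref{trace} over the base
$K_n$, there is $z\in FK_n$ with $\Tr_{FK_n/K_n}z=1$ and $\nu(z)\ge-b_n$.
Take $y'=\Tr_{FK_n/K_n}(zy)$. Then $y'-y=\sum_gg(z)(gy-y)$, where $g$ runs
over $\Gal(FK_n/K_n)$.
\end{proof}

\subsection{The Ax--Sen--Tate lemma}

\begin{Prop}\label{ax}
Let $y\in\bar K$.

{\rm a)} If $\nu(gy-y)\ge A$ for all $g\in\Gamma$, then
$\nu(y-a)\ge A-e_0$ for some $a\in K$. If moreover $A\in\Z$, then
$\nu(y-a)\ge A-e_0+1/p$ for some $a\in K$.

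{\rm b)} The congruence $gy-y\equiv\eta(g)$, modulo elements of positive
valuation, cannot hold for all $g\in\Gamma$.
\end{Prop}

\begin{proof}
If the congruence in b) holds, then $\nu(gy-y)\ge A$ on $\Ker\eta$ for
some $A>0$. So in both parts we can take $y'$ from Lemma \ref{tate}, with
$\varepsilon<1/p$ as small as we like. Write
$y'=\sum_{0\le j<p^n}a_j\pi_n^j$ with $a_j\in K$. Choose $\tau\in\Gamma$
with $\eta(\tau)=1$. Then $\zeta=\tau\pi_n/\pi_n$ has order $p^n$, and
$$\tau y'-y'=\sum_{0<j<p^n}a_j\pi_n^j(\zeta^j-1).$$
Let $p^m$ be the exact denominator of $j/p^n$. Then
$\nu(\zeta^j-1)=e_0/p^{m-1}$. So the $j$-th term, if it is not zero, has
valuation $j/p^n+e_0/p^{m-1}$ modulo $\Z$. This class has order exactly
$p^m$ in $\Q/\Z$; it therefore determines $m$, and then $j$. Thus the
non-zero terms have distinct valuations, and none of these is an integer.

In particular $\nu(\tau y'-y')\ne0$. Taking $\varepsilon<A$, we obtain b).

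In a) we have $\nu(\tau y'-y')\ge A-\varepsilon$, and hence for all $j>0$,
$$\nu(a_j\pi_n^j)\ge A-e_0/p^{m-1}-\varepsilon.$$
So $\nu(y-a_0)\ge A-e_0-\varepsilon$. Suppose that $A\in\Z$. If $m=1$ and
$a_j\ne0$, then $\nu(a_j\pi_n^j)$ lies in $\frac1p\Z\setminus\Z$, so it is
at least $A-e_0+1/p$. If $m\ge2$, then $e_0/p^{m-1}\le e_0-1/p$. Hence
$\nu(y-a_0)\ge A-e_0+1/p-\varepsilon$. Since $\nu(K(y)^*)$ is discrete, a
sufficiently small $\varepsilon$ can be omitted from both estimates.
\end{proof}

\section{The elements $c_w$ and the upper bound}\label{S3}

\subsection{Characters modulo $pq$}

Let $\alpha$ generate the ideal $\m_K\mathfrak D_{K/\Q_p}$ of $O_K$. For a
finite Galois extension $F/K$ and $y\in F$, put
$\ell_F(y)=q\Tr_{F/\Q_p}(y/\alpha)$. By \eqref{trace},
$\ell_F(yO_F)\subset q\Z_p$ if and only if $\nu(y)>-d_F$. Since
$d_F\in\nu(F^*)$, it follows that for $c\in F$ and $t\in\mathbb R$,
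\begin{equation}\label{dual}
\begin{gathered}
\ell_F(cx)\in q\Z_p\ \text{ for all }x\in F\text{ with }\nu(x)>t\\
\iff\quad\nu(c)\ge-t-d_F.
\end{gathered}
\end{equation}

\begin{definition}
An element $c\in F$ \emph{represents} a homomorphism
$\chi:\Gamma_F\to\Z/pq$ if for all $x\in F$ with $\nu(x)>e_0$, we have
$\ell_F(cx)\in\Z_p$ and
$$\chi(\theta_F(\exp x))=\ell_F(cx)\bmod pq.$$
\end{definition}

\begin{Lem}\label{rep}
Every $\chi$ is represented by some $c\in F$, and any such $c$ has the
following properties.

{\rm a)} $\nu(c)\ge-v_1-d_F$.

{\rm b)} If $c'\in F$ also represents $\chi$, then $\nu(c-c')\ge-d_F$.

{\rm c)} If $E/K$ is finite Galois and $E\supset F$, then $c$ represents
$\chi|_{\Gamma_E}$.

{\rm d)} Let $b\ge\max(v(F/K),\,d_F+e_0)$. Then $\nu(c)\ge-b$ if and only
if $\chi\bmod q$ vanishes on $\Gamma^{(v)}$ for all $v>b$.
\end{Lem}

\begin{proof}
The map $x\mapsto\chi(\theta_F(\exp x))$ is additive on the lattice
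$\{x\in F\mid\nu(x)>e_0\}$, so it lifts to a $\Z_p$-valued linear form.
As the trace pairing is non-degenerate, $c$ exists.

For a), apply \eqref{dual} with $t=e_0$ to $qc$. For b), apply it to
$(c-c')/p$ and use $e\ge e_0$. Part c) follows from
$N_{E/F}\exp x=\exp\Tr_{E/F}x$.

In d), for $v>b$ the group $\Gamma^{(v)}$ lies in $\Gamma_F$. By
\eqref{herbrand}, its image in $\Gamma_F^{\rm ab}$ consists of the
$\theta_F(\exp x)$ with $\nu(x)\ge v-d_F$. Now apply \eqref{dual} with
$t=b-d_F$.
\end{proof}

\subsection{The fields $F_k$ and the elements $c_w$}\label{S3.2}

Fix $1\le s<p$. With the notation of Subsection \ref{S1.3}, let $P$ be the
image of $\mu(\Phi)$ modulo $(pq,\deg>s+1)$. It is a finite $p$-group. In
this subsection and the next we are given a homomorphism
$$\rho:\Gamma\longrightarrow P,\qquad\rho(g)=\sum_{|w|\le s+1}\phi_w(g)\,w,$$
such that
\begin{equation}\label{adapted}
\phi_{X_0}\bmod p=\eta.
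\end{equation}
Here $w$ runs over the words in $X_0,\dots,X_r$, including the empty word,
$|w|$ is the length of $w$, and $\phi_w(g)\in\Z/pq$.

For $0\le k\le s$, let $F_k$ be the fixed field of the kernel of
$\rho\bmod(q,\deg>k)$. Thus $F_0=K$, and $F_1/K$ is abelian of period
dividing $q$. Let $1\le|w|=k\le s+1$. We have
$$\phi_w(hh')=\sum_{w=w_1w_2}\phi_{w_1}(h)\phi_{w_2}(h').$$
For $h,h'\in\Gamma_{F_{k-1}}$, the terms with $w_1$ and $w_2$ both
non-empty are divisible by $q^2$, and so vanish in $\Z/pq$. Therefore
$\phi_w$ is a homomorphism on $\Gamma_{F_{k-1}}$. Choose
$c_w\in F_{k-1}$ which represents it.

\begin{Prop}\label{action}
For $g\in\Gamma$ and $1\le|w|=k\le s+1$,
$$g(c_w)\equiv\sum_{w=w_1w_2w_3,\ |w_2|\ge1}
\phi_{w_1}(g^{-1})\,\phi_{w_3}(g)\,c_{w_2}$$
modulo elements of valuation $\ge-d_{F_{k-1}}$. Here the coefficients are
lifted to $\Z$ in any way, that of $c_w$ being $1$.
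\end{Prop}

\begin{proof}
Let $F=F_{k-1}$, and consider the character $h\mapsto\phi_w(g^{-1}hg)$ of
$\Gamma_F$. It is represented by $g(c_w)$, because
$g^{-1}\theta_F(u)g=\theta_F(g^{-1}u)$ and
$\ell_F(c_w\,g^{-1}x)=\ell_F(g(c_w)x)$. On the other hand, the identity
$\rho(g^{-1}hg)-1=\rho(g^{-1})(\rho(h)-1)\rho(g)$ gives
$$\phi_w(g^{-1}hg)=\sum_{w=w_1w_2w_3,\ |w_2|\ge1}
\phi_{w_1}(g^{-1})\,\phi_{w_3}(g)\,\phi_{w_2}(h).$$
By Lemma \ref{rep}c), the same character is represented by the sum in the
statement. Apply Lemma \ref{rep}b).
\end{proof}

\subsection{Ramification estimates}

\begin{Prop}\label{key}
For $1\le k\le s$, we have $v(F_k/K)\le v_k$, and $\nu(c_w)\ge-v_k$ for all
words $w$ of length $k$.
\end{Prop}

\begin{proof}
For $k=1$ use Lemmas \ref{abelian} and \ref{rep}a). Let $k\ge2$ and
proceed by induction. We have $v(F_{k-1}/K)\le v_{k-1}<v_k$, and so
$d_{F_{k-1}}<v_{k-1}$. It follows that $d_{F_{k-1}}+e_0\le v_k$ when
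$k\ge3$; for $k=2$ the same inequality holds by Lemma \ref{abelian}. Hence
Lemma \ref{rep}d) shows that for $|w|=k$ and $b\ge v_k$,
\begin{equation}\label{test}
\nu(c_w)\ge-b\iff
\phi_w\equiv0\bmod q\ \text{ on }\Gamma^{(v)}\text{ for all }v>b.
\end{equation}
So it suffices to prove that $\beta:=-\min_{|w|=k}\nu(c_w)$ is at most
$v_k$.

Suppose that $\beta>v_k$. By \eqref{test} we have $v(F_k/K)\le\beta$, and
therefore
$$d_{F_k}<\beta.$$
Among the words of length $k$ with $\nu(c_w)=-\beta$, choose $w$ which
begins with as many letters $X_0$ as possible.

First, $w\ne X_0^k$. Indeed, if $x_0$ has exponent sum $m$ in $x\in\Phi$,
then the coefficients of $X_0$ and $X_0^k$ in $\mu(x)$ are $m$ and
$\binom mk$. By \eqref{binom}, $\phi_{X_0^k}\equiv0\bmod q$ on
$\Gamma_{F_1}$, and \eqref{test} gives $\nu(c_{X_0^k})\ge-v_k$.
Consequently, if $w=w'X_i$, then the word $X_0w'$ of length $k$ begins with
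more letters $X_0$ than $w$ does. By the choice of $w$,
$$\nu(c_{X_0w'})>-\beta.$$

Next apply Proposition \ref{action} to $w$. By induction,
$\nu(gc_w-c_w)\ge-v_{k-1}$ for all $g\in\Gamma$. Proposition \ref{ax}a)
then gives $a\in K$ with
$$\nu(c_w-a)\ge-v_k>-\beta;$$
for $k=2$ we use here that $v_1\in\Z$. In particular, $\nu(a)=-\beta$.

Finally apply Proposition \ref{action} to $X_0w$, and work modulo elements
of valuation $>-\beta$. The error term disappears, since $d_{F_k}<\beta$.
The terms with $|w_2|<k$ disappear by induction. There are two terms with
$|w_2|=k$, those with $w_2=X_0w'$ and $w_2=w$, and the first of them also
disappears. By \eqref{adapted}, what remains is
$$g(c_{X_0w})-c_{X_0w}\equiv\phi_{X_0}(g^{-1})\,c_w\equiv-\eta(g)\,a
\qquad(g\in\Gamma).$$
Since $a\in K$, the element $y=-c_{X_0w}/a$ contradicts Proposition
\ref{ax}b).
\end{proof}

\subsection{Construction of $\rho$}

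\begin{Thm}\label{upper}
If $\zeta_1\in K$ and $1\le s<p$, then $v(K[s,M]/K)\le v_s$.
\end{Thm}

\begin{proof}
The character $\eta$ factors through $G=\Gal(K[s,M]/K)$. Choose generators
$g_0,\dots,g_r$ of $G$ with $\eta(g_0)=1$ and $\eta(g_i)=0$ for $i>0$. By
Lemma \ref{magnus}, the map $x_i\mapsto g_i$ induces an epimorphism
$P\to G$ which kills all elements congruent to $1$ modulo $(q,\deg>s)$.
Its composite with $\eta$ is the coefficient of $X_0$ modulo $p$.

The inertia subgroup $I$ of $\Gamma$ has cohomological dimension $\le1$
\cite[Ch.~II, 3.3]{Se2}. Hence a homomorphism from $I$ lifts through any
epimorphism of finite $p$-groups \cite[Ch.~I, 3.4]{Se2}. Let $\rho:I\to P$
lift the projection $I\to G$. Choose an open normal subgroup $N$ of
$\Gamma$ which fixes $K[s,M]$ and satisfies $N\cap I\subset\Ker\rho$.
Extend $\rho$ to $IN$ by making it trivial on $N$; it still lifts the
projection to $G$.

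Now $IN=\Gamma_{K'}$ for a finite unramified extension $K'/K$. Passing from
$K$ to $K'$ changes neither $e$ nor the groups $\Gamma^{(v)}$, $v\ge0$, and
$\pi_0$ remains a uniformiser. Over $K'$, the homomorphism $\rho$ satisfies
\eqref{adapted}, and the associated field $F_s$ contains $K[s,M]$. Apply
Proposition \ref{key} over $K'$.
\end{proof}

\section{The lower bound and the maximal ramification number}\label{S4}

In Subsections \ref{S4.1} and \ref{S4.2} we assume that $\zeta_M\in K$ and
$2\le s<p$. Put $L=K_M$, and let $\tau$ be the generator of $\Gal(L/K)$
with $\tau\pi_M=\zeta_M\pi_M$.

\subsection{A metabelian quotient of $\Gamma$}\label{S4.1}

Let $u_1=1+\pi_M^{pe_0-1}$. Since $q$ is odd and $pe_0-1$ is prime to $p$,
$$z:=N_{L/K}(u_1)=1+\pi_0^{pe_0-1}.$$
If $y\in U_K^1$, then $\nu(y^p-1)$ is either divisible by $p$ or at least
$pe_0$. So $z\notin K^{*p}$. By Kummer theory
$K^*\cap L^{*p}=\pi_0^{\Z}K^{*p}$, and therefore the unit $z$ is not in
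$L^{*p}$. As $\zeta_M\in L$, the $\Z/q$-module $L^*/L^{*q}$ is free. Hence
there is a homomorphism $\chi:L^*\to\Z/q$ with $\chi(z)=1$.

Let $B=(\Z/q)[T]/(T^s)$. By \eqref{binom}, $(1+T)^q=1$ in $B$, so $\Gamma$
acts on $B$ through $\Gal(L/K)$, with $\tau$ acting as $1+T$. Regard $\chi$
as a homomorphism $\Gamma_L\to\Z/q\subset B$ by means of $\theta_L$, and
let $f:\Gamma\to B$ be a cocycle representing its corestriction. The
restriction of a corestriction is the norm, so for $u\in L^*$,
$$\lambda(u):=f(\theta_L(u))=\sum_{j\bmod q}\chi(\tau^{-j}u)(1+T)^j.$$
Thus $\lambda(\tau u/u)=T\lambda(u)$. Also
$\lambda(u_1)\equiv\chi(z)=1\bmod T$, so $\lambda(u_1)$ is a unit of $B$.

The affine maps $x\mapsto gx+f(g)$ of $B$ give a representation of $\Gamma$
by unitriangular matrices of size $s+1$ over $\Z/q$. The group of such
matrices has nilpotent class $s$ and, by \eqref{binom}, period $q$. Hence
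$f$ vanishes on $\Gamma_{K[s,M]}$.

\subsection{A unit of level $\psi_{L/K}(v_s)$}\label{S4.2}

\begin{Prop}\label{lower}
The group $\Gamma^{(v_s)}$ acts non-trivially on $K[s,M]$.
\end{Prop}

\begin{proof}
Let $u_s$ be the result of applying $u\mapsto\tau u/u$ to $u_1$ exactly
$s-1$ times. Since $\tau\pi_M/\pi_M=\zeta_M\in U_L^{pe_0}$, this operation
maps $U_L^i$ into $U_L^{i+pe_0}$. So $u_s\in U_L^{spe_0-1}$. For
$i\le qe_0$ we have $(U_L^i)^p\subset U_L^{pi}$. As $s<p$, this can be
applied $M-1$ times, and gives
$$u_s^{q/p}\in U_L^{\,n},\qquad n=q(se_0-1/p).$$
By \eqref{herbrand} and \eqref{kummer}, $n=\psi_{L/K}(v_s)$. So
$\theta_L(u_s^{q/p})$ is the image of some
$g\in\Gamma^{(v_s)}\cap\Gamma_L$. Then
$$f(g)=\lambda(u_s^{q/p})=(q/p)\,T^{s-1}\lambda(u_1)\ne0,$$
so $g$ does not fix $K[s,M]$.
\end{proof}

\subsection{The formula}

\begin{Thm}[Abrashkin \cite{Ab3}]\label{main}
Let $K$ be a finite extension of $\Q_p$ containing $\zeta_M$, and let
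$1\le s<p$. Then
$$v(K[s,M]/K)=e_K\left(M+\frac{s}{p-1}\right)-\frac{1-\delta_{1s}}{p},$$
and $\Gamma^{(v)}$ fixes $K[s,M]$ exactly when $v$ exceeds this number.
\end{Thm}

\begin{proof}
The number in question is $v_s$. By Theorem \ref{upper}, $\Gamma^{(v)}$
fixes $K[s,M]$ for $v>v_s$. The group $\Gamma^{(v_s)}$ does not fix it: for
$s\ge2$ this is Proposition \ref{lower}, and for $s=1$ it follows from
\eqref{kummer}, since $K_M\subset K[1,M]$.
\end{proof}

\begin{remark}
Let $K$ be any finite extension of $\Q_p$, and let $m$ be the ramification
index of the tame extension $K'=K(\zeta_1)$ of $K$. Then
$K[s,M]\subset K'[s,M]$, and $\Gamma_K^{(v)}=\Gamma_{K'}^{(mv)}$ for $v>0$.
So Theorem \ref{upper} gives, for $1\le s<p$,
$$v(K[s,M]/K)\le e_K\left(M+\frac{s}{p-1}\right)-\frac{1-\delta_{1s}}{pm}.$$
The equality of Theorem \ref{main} does not extend to all $K$. The upper
breaks of a $p$-extension lie in $\Z[1/p]$, whereas for $K=\Q_p$, $p\ge5$
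and $s=2$ the right-hand side of that equality does not.
\end{remark}

\end{document}
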